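\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\fb{{\mathfrak b}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fl{{\mathfrak l}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fu{{\mathfrak u}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

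\title[Flag--compatibility of all words]{Logarithmic rigidity of Bott--Samelson varieties and flag--compatibility of all words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Occhetta and Sol\'a Conde proved that every complete flag manifold has a flag--compatible reduced word of maximal length. We prove that every word, reduced or not, is flag--compatible, for every generalized Cartan matrix. Thus a complex Bott--Samelson variety is the only nondegenerate tower of $\P^1$-bundles with its intersection numbers. The proof shows that its logarithmic tangent bundle has no higher cohomology. In positive characteristic the uniqueness of the tower persists in finite type, and fails for a matrix of rank two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bott--Samelson varieties \cite{BS} provide resolutions of the Schubert varieties of a flag manifold $G/B$. The one attached to a word $w=(l_1,\dots,l_r)$ in the nodes of the Dynkin diagram is
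$$
Z_w=P_{l_1}\times^B\dots\times^BP_{l_r}/B.
$$
Forgetting the factors one at a time displays it as a tower of $\P^1$-bundles with sections, whose numerical data are entries of the Cartan matrix. One may ask whether the tower can be rebuilt from that matrix, without the group. This question is at the heart of the characterization of flag manifolds by their $\P^1$-fibrations, due to Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski \cite{OSWW}.

Each bundle of the tower is given by a cocycle on the preceding variety. The one evident constraint on this cocycle is that it does not vanish on the curves coming from earlier occurrences of the same letter. Following Occhetta and Sol\'a Conde \cite{OS}, a word is called {\em flag--compatible} if, at every step, all the cocycles meeting this constraint produce the Bott--Samelson variety.

For simply laced diagrams the cocycle is unique up to homothety, so that every reduced word is flag--compatible. In types $\mathrm B$ and $\mathrm C$ the same happens for a suitable word of maximal length \cite[Propositions 4.6 and 4.8]{OSWW}. In types $\mathrm F_4$ and $\mathrm G_2$ extra parameters cannot be avoided. The paper \cite{OS} accounts for them, for one word of each type, by moving certain isotropy structures. Its main theorem is that each complete flag manifold has {\em some} flag--compatible reduced word of maximal length. The case of an arbitrary reduced word is left open there, with the remark that a failure might lead to new varieties. We show that there is no failure, even for Kac--Moody groups (see Theorem \ref{thm:main}).

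\begin{main}
Let $X$ be the complex flag variety of an arbitrary generalized Cartan matrix. Then every word, reduced or not, is flag--compatible with $X$. More precisely, at each step a cocycle defines a variety isomorphic to the Bott--Samelson variety if and only if it is non trivial on repeated curves. Up to homothety, these cocycles form a single orbit of a connected group acting on the preceding Bott--Samelson and Schubert varieties.
\end{main}

The ground field matters. In characteristic $p>0$ every word is still flag--compatible in finite type, but for every $p$ there is a matrix of rank two for which the tower is not unique (Theorem \ref{thm:charp}).

The varieties $Z_w$ need not be rigid: the Hirzebruch surface $\mathbb F_2$ is one of them, and we refer to \cite{CKP,KS} for the cohomology of their tangent bundles. However, a change of cocycle preserves the boundary divisor $D$, so the relevant group is $H^1(Z_w,T_{Z_w}(-\log D))$. We identify it with the first cohomology of the tangent bundle of $X$ restricted to a Schubert variety. For complex semisimple groups the latter vanishes by a theorem of Kannan \cite{Kan}. Most of our work goes into proving the vanishing for Kac--Moody groups, where there is no longest word to start from. For this we use Nakano's identity in Lie algebra cohomology, a method of Teleman \cite{Te} (see also \cite{Sl}). It needs a positivity statement which is classical for symmetrizable matrices. For the other matrices we take it from the recent preprint of Chen, Su and Yang \cite{CSY}.

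Grojnowski and Shepherd-Barron \cite{GS} have proved the characterization of flag varieties uniformly, and over any base. They show that the cocycle coming from a variety with $\P^1$-fibrations lies on a distinguished line, and so they bypass the extra parameters. Our theorem concerns the remaining cocycles.

\medskip
\noindent{\bf Outline of the paper: }Section \ref{sec:notn} fixes the notation. In Section \ref{sec:BS} we state the results precisely and describe the space of cocycles. Section \ref{sec:rank2} treats a word in rank two by hand, and gives the counterexample in positive characteristic. In Section \ref{sec:log} we study logarithmic vector fields and obtain the vanishing in finite type. Section \ref{sec:Lie} contains the Lie algebra cohomology needed in general, and Section \ref{sec:proof} completes the proofs.

\section{Notation}\label{sec:notn}

We work over $\C$ unless otherwise stated, and refer to \cite{Kac,Ku} for Kac--Moody theory. Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite. Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be the Lie algebra defined by the Chevalley and Serre relations. It has generators $e_i,f_i$, coroots $h_i$, and linearly independent simple roots $\alpha_i$, with $\alpha_j(h_i)=a_{ij}$. We set $\fb^\pm=\fh\oplus\fn^\pm$, and denote by $\Delta=\Delta^+\cup\Delta^-$ the roots and by $W$ the Weyl group. All weights are integral, and $\nu\le\mu$ means that $\mu-\nu$ is a sum of simple roots. We fix $\rho$ with $\rho(h_i)=1$ for all $i$, and put $v\cdot\mu=v(\mu+\rho)-\rho$.

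Let $G$ be the Kac--Moody group and $H$ its maximal torus. Let $B$ be the Borel subgroup of the {\em negative} roots, and $P_i\supset B$ the minimal parabolic subgroups, corresponding to $\fp_i=\fb^-\oplus\C e_i$. The flag variety $X=G/B$ has $\P^1$-fibrations $\pi_i:X\to G/P_i$. A union $M$ of finite dimensional algebraic $B$-modules defines a homogeneous sheaf $\cL(M)$ on $X$; pullbacks will be denoted by the same symbol. The line bundle $L_\nu=\cL(\C_\nu)$ has degree $\nu(h_i)$ on the fibers of $\pi_i$, and it is nef if $\nu$ is dominant. The relative canonical bundle of $\pi_j$ and the tangent sheaf of $X$ are
$$
K_j=L_{-\alpha_j},\qquad \cT=\cL(\fg/\fb^-).
$$
When $A$ is of finite type we use the same notation over any algebraically closed field, with $G$ simply connected.

For $\lambda$ dominant, let $V(\lambda)$ and $L(\lambda)$ be the largest integrable quotient and the irreducible quotient of the Verma module $M(\lambda)$. Let $\tau$ be the anti-involution of $\fg$ that fixes $\fh$ and exchanges $e_i$ with $f_i$. We will use the following results.

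\begin{fact}[Kumar \cite{Ku90}]\label{fact:BGG}
For every $A$ and every dominant $\lambda$, the module $V(\lambda)$ has a resolution by the $\fg$-modules $M_a=\bigoplus_{\ell(v)=a}M(v\cdot\lambda)$, $a\geq0$.
\end{fact}

\begin{fact}[{\cite[Theorem 1.1, Proposition 4.2, Corollary 5.2]{CSY}}]\label{fact:pos}
If $\xi(h_i)>0$ for all $i$, then $\xi([\tau y,y])>0$ for every nonzero root vector $y$ in the split real form of $\fn^-$. For $\mu$ dominant, the contravariant form on the real form of $L(\mu)$ is positive definite.
\end{fact}

For symmetrizable $A$, Fact \ref{fact:pos} follows from \cite[Theorems 9.11 and 11.7]{Kac}. The last result is the logarithmic Akizuki--Nakano theorem, in the form Serre dual to that of \cite{AMPW}.

\begin{fact}\label{fact:AN}
Let $Y$ be a complex projective manifold, $D'=\sum D'_k$ a simple normal crossing divisor, and $L$ a line bundle such that $L+\sum t_kD'_k$ is ample for some rational numbers $0<t_k<1$. Then $H^q(Y,\Omega^s_Y(\log D')\otimes L)=0$ for $s+q>\dim Y$.
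\end{fact}

\section{Bott--Samelson varieties}\label{sec:BS}

A {\em tower} is a sequence of $\P^1$-bundles $p_k:Y_k\to Y_{k-1}$, $1\le k\le r$, with sections $\sigma_k$, where $Y_0$ is a point $o$. We regard each $Y_k$ as a subvariety of $Y_r$ by means of the sections. We write $C_k$ for a fiber of $p_k$, and $D_k\subset Y_r$ for the inverse image of $\sigma_k(Y_{k-1})$.

The {\em boundary} $D=\sum D_k$ has simple normal crossings, and $\bigcap D_k=\{o\}$. By induction on $r$, the $D_k$ form a basis of $\Pic Y_r$, some combination of them with positive coefficients is ample, and a line bundle is determined by its degrees on the $C_k$. An isomorphism $Y_r\to Y'_r$ that matches the divisors $D_k$ is an isomorphism of towers, because the fibers of $p_r$ are the irreducible curves orthogonal to $D_1,\dots,D_{r-1}$.

If $K$ is the conormal bundle of $\sigma_r$, then $Y_r$ is the bundle of lines of an extension
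\begin{equation}\label{eq:F}
0\to K\to\cF\to\cO_{Y_{r-1}}\to0,
\end{equation}
and $\sigma_r$ is given by $K$. So the last step of the tower amounts to a cocycle in $H^1(Y_{r-1},K)$, up to homothety. The vertical vector fields vanishing on $D_r$ correspond to the endomorphisms of $\cF$ killing $K$, hence $Rp_{r*}T_{p_r}(-D_r)\cong\cF$.

\begin{setup}
Let $w=(l_1,\dots,l_r)$ be any word in $I$, let $j=l_r$, and put $w[s]=(l_1,\dots,l_{r-s})$. Multiplication gives a map $\varphi_w:Z_w\to X$, whose image is a Schubert variety $X_w$. Since $Z_w=Z_{w[1]}\times_{G/P_j}X$, the varieties $Z_{w[s]}$ form a $B$-equivariant tower. Its last step is given by an extension $\cF_w$ as in (\ref{eq:F}), with a $B$-invariant class
$$\zeta_w\in H^1(Z_{w[1]},K_j).$$
For any $\zeta$ in this group, $Z_\zeta\to Z_{w[1]}$ denotes the tower defined by $\zeta$.
\end{setup}

For every word we have
\begin{equation}\label{eq:rational}
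R\varphi_{w*}\cO_{Z_w}=\cO_{X_w}.
\end{equation}
For reduced words see \cite[Theorem 8.2.2]{Ku}, and \cite[Chapter 3]{BK} in positive characteristic. The general case follows by induction. Indeed, appending the letter $j$ applies the idempotent functor $\pi_j^*R\pi_{j*}$ to the left hand side, and $X_{w[1]}$ has a reduced word which either ends in $j$ or stays reduced when $j$ is appended.

\begin{definition}
As in \cite{OS}, $\zeta$ is {\em non trivial on repeated curves} if $\zeta_{|C_k}\neq0$ whenever $k<r$ and $l_k=j$. The word $w$ is {\em flag--compatible} if $Z_\zeta\cong Z_w$ for all such $\zeta$, and the same holds for every $w[s]$.

An arbitrary tower is {\em of type $w$} if the conormal bundle of $\sigma_m$ has degree $-a_{l_kl_m}$ on $C_k$ for all $k<m$. It is {\em nondegenerate} if the cocycle of each step is non trivial on repeated curves.
\end{definition}

\begin{theorem}\label{thm:main}
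Let $A$ be a generalized Cartan matrix and $w$ a nonempty word.
\begin{enumerate}
\item[(a)] $H^q(Z_w,T_{Z_w}(-\log D))=0$ for all $q>0$.
\item[(b)] $Z_\zeta$ and $Z_w$ are isomorphic towers if and only if $\zeta$ is non trivial on repeated curves. In particular, $w$ is flag--compatible.
\item[(c)] Every nondegenerate tower of type $w$ is isomorphic to the tower $Z_w$.
\item[(d)] The set $E^+$ of homothety classes of the cocycles in {\rm(b)} is an orbit of the identity component of the automorphism group of the tower $Z_{w[1]}$. This group acts compatibly on $X_{w[1]}$.
\item[(e)] For every other cocycle, $Z_\zeta$ and $Z_w$ are not isomorphic even as varieties.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:charp}
Over an algebraically closed field of characteristic $p>0$, statements {\rm(a)--(d)} hold for $A$ of finite type. For $A=\left(\begin{smallmatrix}2&-2p\\-1&2\end{smallmatrix}\right)$ there are two nondegenerate towers of type $(1,2,1,2)$ which are not isomorphic as towers.
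\end{theorem}

\subsection{Descent rules and weights}

In this subsection and in Section \ref{sec:log}, either the ground field is $\C$ or $A$ is of finite type. The first two parts of the next lemma are the descent rules of \cite{OSWW,OS} with the weights recorded. In finite type they are essentially the key lemma of \cite{GS}.

\begin{lemma}\label{lem:descent}
The $H$-modules $H^q(Z_{w[1]},K_j)$ satisfy the following.
\begin{enumerate}
\item Their weights lie in $\Delta^-\cup\{0\}$.
\item The weight $0$ occurs at most once, and only if $q=1$ and $j$ occurs in $w[1]$.
\item They vanish for $q\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $P_i/B$, the group $H^0(L_\nu)$ has weights $\nu,\nu-\alpha_i,\dots,s_i\nu$ if $\nu(h_i)\geq0$. The group $H^1(L_\nu)$ has weights $\nu+\alpha_i,\dots,s_i\nu-\alpha_i$ if $\nu(h_i)\le-2$. In the other cases they vanish. Apply repeatedly the Leray spectral sequence of the projection onto the first factor, filtering $B$-modules by characters. We find that the multiplicity of $\nu$ in $H^q(Z_{w[1]},K_j)$ is at most the number of sequences
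$$-\alpha_j=\nu_{r-1},\ \nu_{r-2},\ \dots,\ \nu_0=\nu$$
in which $\nu_{k-1}$ is a weight of $H^{q_k}(P_{l_k}/B,L_{\nu_k})$ and $\sum q_k=q$.

If $\nu_k$ is $0$ or $-\alpha_{l_k}$, then $\nu_{k-1}=0$. If $\nu_k$ is any other negative root, then $\nu_{k-1}$ lies on the root string from $\nu_k$ to $s_{l_k}\nu_k$, so it is a negative root. This proves (1).

In the second case $\nu_{k-1}+\alpha_{l_k}$ is a negative root as well, unless $q_k=0$ and $\nu_{k-1}=\nu_k$. So the negative of a simple root can only be reached from itself, in degree zero. A sequence ending in $0$ must therefore stay at $-\alpha_j$ until it meets the letter $j$, and then jump to $0$ in degree one. This proves (2).

In finite type, no step increases the length of the weight, and a step with $q_k=1$ decreases it. An irreducible root system has at most two root lengths. So $q\geq2$ forces $\nu=0$, which (2) excludes.

It remains to prove (3) over $\C$ for arbitrary $A$; we imitate the usual proof of Le Potier's vanishing theorem. On $Z_w$ the bundle $K_j+D_r+L_\rho$ has degree zero on the fibers of $p=p_r$, and restricts to $L_\rho$ on $D_r$. By induction, $K_{Z_w}+D=-L_\rho$. Setting $D'=D-D_r$, we get
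$$\Omega^{r-1}_{Z_w}(\log D')\otimes L_\rho\cong T_{Z_w}(-\log D')(-D_r).$$
The quotient of this bundle by $T_p(-D_r)$ is a pullback from $Z_{w[1]}$ twisted by $-D_r$, so it has no cohomology. Hence the bundle has the same cohomology as $\cF_w$. Now $L_\rho$ is nef and $p$-ample, and a positive combination of the components of $D'$ is the pullback of an ample divisor. Fact \ref{fact:AN} thus gives $H^q(\cF_w)=0$ for $q\geq2$, and we conclude by (\ref{eq:F}).
\end{proof}

\begin{corollary}\label{cor:affine}
Let $H^1_{<0}\subset H^1(Z_{w[1]},K_j)$ be the sum of the weight spaces of nonzero weight. A cocycle is non trivial on repeated curves if and only if it is homothetic to an element of $\zeta_w+H^1_{<0}$.
\end{corollary}

\begin{proof}
If $j$ does not occur in $w[1]$, both conditions are empty. Suppose that $l_k=j$ with $k<r$. On $Z_{(l_1,\dots,l_k)}$, the bundle $K_j$ is the relative canonical bundle of $p_k$. Its $H^1$ is therefore the trivial one dimensional module, and restricts isomorphically to every fiber $C_k$. So the restriction to $C_k$ kills $H^1_{<0}$. It does not kill $\zeta_w$, since the inverse image of $C_k$ in $Z_w$ is $C_k\times C_k$, and not $\mathbb F_2$. We conclude by Lemma \ref{lem:descent}(2).
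\end{proof}

\section{A bad word in rank two}\label{sec:rank2}

In this section the ground field is algebraically closed, of any characteristic. Take $a_{12}=-b$ and $a_{21}=-1$, with $b\geq2$, and $w=(1,2,1,2)$. For $b=2$ this is, up to numbering, the bad word of type $\mathrm B_2$ studied in \cite{OS}.

Let $U$ be a two dimensional vector space with coordinates $x,y$, and $Y_1$ its projective line. The bundle $\cE=U\otimes\cO(b-1)$ fits in a sequence
$$0\to\cO(b-2)\to\cE\to\cO(b)\to0.$$
Complete the total space of $\cO(b)$ to a ruled surface $Y_2$, with its section at infinity. Complete that of $\cE$ to a $\P^2$-bundle, with divisor at infinity $Q\cong Y_1\times Y_1$. The subbundle $\cO(b-2)$ defines the diagonal $\delta\subset Q$. Let $Y_3$ be the blowup of the $\P^2$-bundle along $\delta$. Projection from $\delta$ makes it a $\P^1$-bundle over $Y_2$, with the exceptional divisor $D_3$ as a section.

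On $(C_1,C_2,C_3)$, the degrees of $D_1$, of $D_3$ and of the pullback $D_2+D_3$ of $Q$ are $(1,0,0)$, $(2,-1,1)$ and $(2-b,0,1)$. The inverse image of $C_1\subset Y_2$ is $Y_1\times Y_1$. Hence $Y_3$ is a nondegenerate tower of type $(1,2,1)$. The conormal bundle of the fourth step must have degrees $(b,-2,b)$, so it is
$$K=(b-2)Q+2D_3+b(b-3)D_1.$$

Under the blowup, $\cO(2D_3)$ has direct image $\cO$ and first higher direct image $\det N_\delta$, of degree $4-b$. The first higher direct image of $K$ is then $\cO_\delta$, and the Leray spectral sequence gives
$$
0\to\bigoplus_{d=0}^{b-2}H^1\big(Y_1,S^d(\cE^\vee)\otimes\cO(b^2-3b)\big)\to H^1(Y_3,K)\to H^1(C_2,K)\to0.
$$
The $d$-th bundle on the left is a sum of line bundles of degree $b^2-3b-d(b-1)$. Only $d=b-2$ contributes, and it gives the space $S^{b-2}(U^\vee)$ of binary forms of degree $b-2$.

The group $\Gamma=H^0(\cE)\rtimes(\SL(U)\times\mathbb G_m)$, generated by translations, $\SL(U)$ and homotheties of $\cE$, acts on $(Y_3,K)$. It induces every automorphism of the tower $Y_3$. Indeed, up to $\SL(U)$ such an automorphism lies over the identity of $Y_1$ and preserves $D_2$ and $D_3$. It is then a fiberwise affine map of $\cE$. Its linear part is an element of $\mathrm{GL}(U)$ preserving $\delta$, hence a scalar.

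An element $t\in\mathbb G_m$ acts on $S^{b-2}(U^\vee)$ by $t^{2-b}$. It acts on $H^1(C_2,K)$ by $t^{1-b}$, since it acts by $t^{-1}$ on both $\cO(Q)_{|\delta}$ and $\det N_\delta$. So there is an eigenvector $\zeta_0$, unique up to scalars, which is nonzero on $C_2$. It is fixed by $\SL(U)$. The nondegenerate fourth steps are given by $\zeta_0+S^{b-2}(U^\vee)$.

\begin{proposition}\label{prop:div}
View $H^0(\cE)$ as the space of vector fields on $U$ with homogeneous coefficients of degree $b-1$. Then $\psi(v)=v\zeta_0-\zeta_0$ is a constant multiple of the divergence of $v$.
\end{proposition}

\begin{proof}
The morphism $\psi:H^0(\cE)\to S^{b-2}(U^\vee)$ is $\SL(U)$-equivariant. The weights above give $\psi(tv)=t\psi(v)$, so it is linear. Such a map is determined by the coefficient of $x^{b-2}$. This coefficient is a linear form on the weight space spanned by $x^{b-1}\partial_x$ and $x^{b-2}y\partial_y$, and it vanishes on
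$$[y\partial_x,x^{b-1}\partial_y]=(b-1)x^{b-2}y\partial_y-x^{b-1}\partial_x\neq0.$$
So the map is unique up to a scalar, and the divergence is a nonzero example.
\end{proof}

\begin{corollary}\label{cor:counter}
In characteristic $p$, for $b=2p$, the cocycles $\zeta_0$ and $\zeta_0+(xy)^{p-1}$ define nondegenerate towers which are not isomorphic.
\end{corollary}

\begin{proof}
The $\Gamma$-orbit of the class of $\zeta_0$ is $\zeta_0+\operatorname{im}\psi$, and the monomial $(xy)^{p-1}$ occurs in no divergence.
\end{proof}

In characteristic zero the divergence is onto, in agreement with Theorem \ref{thm:main}.

\section{Logarithmic vector fields}\label{sec:log}

Set $\Theta_w=T_{Z_w}(-\log D)$. The differential $d\varphi_w:T_{Z_w}\to\cT$ sends a tangent vector $(g_1z_1,\dots,g_rz_r)$ to the class of $\sum_k\Ad(g_{k+1}\cdots g_r)^{-1}z_k$. It restricts to $d\varphi_{w[1]}$ on $D_r$, and it identifies the relative tangent bundle of $p=p_r$ with $\cL(\fp_j/\fb^-)$.

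\begin{proposition}\label{prop:log}
For every word $w$ the following hold.
\begin{enumerate}
\item $H^q(Z_w,\Theta_w)\cong H^q(Z_w,\cT)$ for $q\geq1$, and evaluation at $o$ gives an exact sequence
$$0\to H^0(Z_w,\Theta_w)\to H^0(Z_w,\cT)\to\fg/\fb^-\to0.$$
\item The weights of $H^q(Z_w,\Theta_w)$ lie in $\Delta^-\cup\{0\}$, and this group is zero for $q\geq2$.
\item The restriction $H^1(Z_w,\cT)\to H^1(Z_{w[1]},\cT)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the ideal of $o$. Logarithmic vector fields vanish at $o$, so $d\varphi_w$ induces a morphism of exact sequences
$$
\begin{array}{ccccccccc}
0&\to&T_p(-D_r)&\to&\Theta_w&\to&p^*\Theta_{w[1]}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\cT(-D_r)&\to&\mathcal I\cT&\to&\mathcal I\cdot(\cT_{|D_r})&\to&0.
\end{array}
$$
We claim that the middle arrow is an isomorphism on cohomology. For the empty word both sheaves are zero. In general the left arrow is injective, with cokernel $\cL(\fg/\fp_j)(-D_r)$. This has no cohomology, because $\cL(\fg/\fp_j)$ is a pullback by $p$. The right arrow is the restriction to $D_r$ followed by $d\varphi_{w[1]}$, so by induction it is an isomorphism on cohomology. The claim follows.

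Every $z\in\fg$ defines a section of $\cT$ whose value at $o$ is the class of $z$. Hence evaluation at $o$ is surjective, and we get (1). Parts (2) and (3) follow by induction from the top row, the extension (\ref{eq:F}) and Lemma \ref{lem:descent}.
\end{proof}

\begin{corollary}\label{cor:finite}
In finite type, Theorem \ref{thm:main}{\rm(a)} holds in every characteristic.
\end{corollary}

\begin{proof}
Append letters to $w$ until the Schubert variety is $X$. By Proposition \ref{prop:log} and (\ref{eq:rational}), $H^1(Z_w,\Theta_w)$ is a quotient of $H^1(X,T_X)$. This group is zero in every characteristic \cite{De77}.
\end{proof}

\section{Cohomology of Kac--Moody algebras}\label{sec:Lie}

From now on all modules are sums of weight spaces. We denote by $\Ext_\pm$ the extension groups in the category of such $\fb^\pm$-modules. The complex $\Hom_\fh(\bigwedge^\bullet\fn^\pm\otimes V,N)$ computes $\Ext^\bullet_\pm(V,N)$, and we put
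$$H^q(\fn^+,N)_\lambda=\Ext^q_+(\C_\lambda,N).$$
Verma modules are projective over $\fb^-$ in this sense, so Fact \ref{fact:BGG} gives a projective resolution $M_\bullet$ of $V(\lambda)$. Take $\lambda=0$ and twist by the Chevalley involution. This gives a resolution $M'_\bullet$ of $\C$, projective over $\fb^+$, with
$$M'_b=\bigoplus_{\ell(v)=b}U(\fg)\otimes_{U(\fb^-)}\C_{-v\cdot0}.$$

\subsection{A vanishing theorem}

The next proof is a version of Nakano's identity; see \cite{Te} for affine algebras and \cite[Proposition 4.3]{Sl} for symmetrizable ones. We give the computation in full, since it must not use an invariant bilinear form.

\begin{proposition}\label{prop:nakano}
If $\lambda$ and $\mu$ are dominant and $q>s$, then
$$H^q\big(\fn^+,\textstyle\bigwedge^s(\fg/\fb^+)\otimes L(\mu)\big)_\lambda=0.$$
\end{proposition}

\begin{proof}
We work with the split real forms, and extend weights by zero on the root spaces. For $z\in\fg$ write $z=z_-+z_{\geq0}$, with $z_-\in\fn^-$ and $z_{\geq0}\in\fb^+$. Put $\xi=\lambda+2\rho$. By Fact \ref{fact:pos}, $\langle y,y'\rangle=\xi([\tau y,y'])$ is a Euclidean product on $\fn^-$. Choose an orthonormal basis $y_a\in\fg_{-\beta_a}$, and let $x_a=\tau y_a$. As $\tau[x_l,y_k]=[x_k,y_l]$, we may write
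\begin{equation}\label{eq:bracket}
[x_k,y_l]=\sum_av_{lk}^ax_a+h_{kl}+\sum_bv_{kl}^by_b,\qquad h_{kl}\in\fh,\quad\xi(h_{kl})=\delta_{kl}.
\end{equation}

{\em The curvature.} Define operators $\nabla_z$ on $\fn^-$, linear in $z\in\fg$, as follows. For $z\in\fb^+$ put $\nabla_zy=[z,y]_-$. For $z\in\fn^-$ let $\nabla_z$ be the adjoint of $\nabla_{\tau z}$. For $x\in\fn^+$ and $y,y'\in\fn^-$ we have
$$\langle\nabla_yy'-\nabla_{y'}y,\tau x\rangle=\xi([[x,y],y'])-\xi([[x,y'],y])=\langle[y,y'],\tau x\rangle.$$
Hence $\nabla_zy-\nabla_yz_-=[z,y]_-$ for all $z\in\fg$ and $y\in\fn^-$. Set $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. The last identity gives
$$R(x,y)y'-R(x,y')y=\big([x,[y,y']]-[[x,y],y']+[[x,y'],y]\big)_-=0.$$
So $R_{klmn}=\langle R(x_k,y_l)y_n,y_m\rangle$ is symmetric in $l,n$. Taking adjoints gives $R_{klmn}=R_{lknm}$, so it is also symmetric in $k,m$.

{\em A trace identity.} Put $S_{kl}=\sum_{a,b}v_{bk}^av_{al}^b$, a finite sum. We claim that
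\begin{equation}\label{eq:ricci}
\beta_l(h_{kl})-S_{kl}=2\rho(h_{kl}).
\end{equation}
For $z\in\fg$ let $\theta_z$ be the operator $y\mapsto[z,y]_-$ on $\fn^-$. The operator
$$\Omega(z,z')=[\theta_z,\theta_{z'}]-\theta_{[z,z']}:\quad y\longmapsto[z',[z,y]_{\geq0}]_--[z,[z',y]_{\geq0}]_-$$
has finite rank. Its trace $c(z,z')$ is a $2$-cocycle on $\fg$, because the cyclic sum of $\Omega([z,z'],z'')$ equals that of $-[\Omega(z,z'),\theta_{z''}]$. By (\ref{eq:bracket}), the left hand side of (\ref{eq:ricci}) is $c(x_k,y_l)$. The cocycle $c-2\rho([\,\cdot\,,\cdot\,])$ pairs only opposite weight spaces, and $c(e_i,f_i)=2$. So its kernel contains every $e_i$. The kernel of a $2$-cocycle is a subalgebra, hence it contains $\fn^+$. This proves (\ref{eq:ricci}).

{\em The Laplacians.} Let $\mathcal A=\bigwedge(\fn^-\oplus\fn^-)\otimes L(\mu)$. It is Euclidean by Fact \ref{fact:pos}, and its weight spaces are finite dimensional. Extend $\nabla_z$ to $\mathcal A$ by the Leibniz rule, with $z$ acting on $L(\mu)$ as usual. Then $E_a=\nabla_{x_a}$ and $F_a=\nabla_{y_a}$ are adjoint. Let $\eps_a,\eps'_a$ be the exterior products by $y_a$ in the two copies of $\fn^-$, and $\iota_a,\iota'_a$ their adjoints. Put
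$$d=\sum_a\eps_aE_a,\qquad d'=\sum_a\eps'_aE_a.$$
These sums, and those below, are finite on each weight space.

Identify the first copy of $\fn^-$ with the graded dual of $\fn^+$ by $y\mapsto\xi([\,\cdot\,,y])$, and the second with $\fg/\fb^+$. On the first copy,
$$(dy)(x,x')=\xi([x',[x,y]])-\xi([x,[x',y]])=-y([x,x']).$$
Thus $d$ is the Chevalley--Eilenberg differential. The group in the statement is the $d$-cohomology of the weight space $\mathcal A_\lambda$ in bidegree $(q,s)$.

Let $\square=dd^*+d^*d$. We have
$$F_b\eps_a=\eps_aF_b+\sum_kv_{bk}^a\eps_k,\qquad\iota_bE_a=E_a\iota_b+\sum_lv_{al}^b\iota_l.$$
Together with (\ref{eq:bracket}), these relations give
\begin{align*}
\square&=\sum_aF_aE_a+\sum_{a,b}\big(\eps_aE_aF_b\iota_b-F_b\eps_a\iota_bE_a\big)\\
&=\sum_aF_aE_a+\sum_{k,l}\eps_k\big(R(x_k,y_l)+\nabla_{h_{kl}}-S_{kl}\big)\iota_l.
\end{align*}
The space $\iota_l\mathcal A_\lambda$ has weight $\lambda+\beta_l$. By (\ref{eq:ricci}), $\nabla_{h_{kl}}-S_{kl}$ acts on it as $\xi(h_{kl})=\delta_{kl}$. The operator $R(x_k,y_l)$ is zero on $L(\mu)$, so on $\mathcal A$ it equals $\sum_{m,n}R_{klmn}(\eps_m\iota_n+\eps'_m\iota'_n)$. The unprimed terms contribute nothing to $\square$, by the symmetry in $l,n$. In bidegree $(q,s)$ we are left with
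$$\square=\sum_aF_aE_a+\sum_{k,l,m,n}R_{klmn}\,\eps_k\eps'_m\iota'_n\iota_l+q.$$
Since $R_{klmn}=R_{mnkl}$, both sums are unchanged when the two copies of $\fn^-$ are exchanged. Therefore $\square=\square'+q-s$, where $\square'\geq0$ is the Laplacian of $d'$. For $q>s$ the operator $\square$ is invertible, and the cohomology vanishes.
\end{proof}

\begin{corollary}\label{cor:vanish}
Let $\lambda\le0$ be a dominant weight.
\begin{enumerate}
\item If $N$ is an integrable $\fg$-module all of whose weights are $\le0$, then $H^q(\fn^+,N)_\lambda=0$ for $q>0$.
\item $H^2(\fn^+,\fg)_\lambda=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The cochains involve only the finitely many weights between $\lambda$ and $0$. So the cohomology commutes with directed unions, and we may assume that $N$ is finitely generated, hence in the category $\cO$. Then $N$ has a finite filtration in which each quotient either is some $L(\mu)$ or has no weight $\geq\lambda$ \cite[Lemma 9.6]{Kac}. Integrability makes each $\mu$ dominant, and Proposition \ref{prop:nakano} applies with $s=0$.

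(2) Proposition \ref{prop:nakano}, with $s=1$ and $\mu=0$, gives $H^2(\fn^+,\fg/\fb^+)_\lambda=0$. The resolution $M'_\bullet$ shows that $H^2(\fn^+,\fb^+)_\lambda$ is a subquotient of $\bigoplus_{\ell(v)=2}\fb^+_{\lambda+\rho-v\rho}$. Suppose that $\beta=\lambda+\rho-v\rho$ lies in $\Delta^+\cup\{0\}$. Let $\gamma_1,\gamma_2$ be the two positive roots that $v$ makes negative. As $v^{-1}\lambda\le\lambda\le0$, we have
$$-v^{-1}\beta=-v^{-1}\lambda+\rho-v^{-1}\rho\geq\gamma_1+\gamma_2.$$
Then $-v^{-1}\beta$ would be a third positive root made negative by $v$. So all these weight spaces are zero.
\end{proof}

\subsection{Exchanging the Borel subalgebras}

The cohomology of $Z_w$ is a module over $\fb^-$, whereas Corollary \ref{cor:vanish} concerns $\fb^+$. To relate the two we use the device of Demazure's proof of Bott's theorem \cite{De76}. Put $\fl_i=\fh\oplus\C e_i\oplus\C f_i$.

\begin{lemma}\label{lem:sl2}
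Let $V,N$ be $(\fb^\pm+\fl_i)$-modules which are sums of finite dimensional $\fl_i$-modules.
\begin{enumerate}
\item If $\chi(h_i)=-1$, then $\Ext^\bullet_\pm(V\otimes\C_{\pm\chi},N)=0$.
\item If $\chi(h_i)\geq0$, then $\Ext^q_\pm(V\otimes\C_{\pm s_i\cdot\chi},N)\cong\Ext^{q-1}_\pm(V\otimes\C_{\pm\chi},N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we take the sign $+$. Write $\fn^+=\C e_i\ltimes\fu$, where $\fu$ is the sum of the other root spaces. Decompose $\bigwedge^\bullet\fu\otimes V$ into finite dimensional $\fl_i$-modules $Y$. The standard complex in (1) is, up to a shift, the cone of the product of the maps
$$e_i:(Y^\vee\otimes N)_\chi\to(Y^\vee\otimes N)_{\chi+\alpha_i}.$$
They go from $h_i$-weight $-1$ to $h_i$-weight $1$, so they are bijective. This proves (1).

For (2), let $Y$ and $Y'$ be the irreducible $\fl_i$-modules of highest weights $\chi+\rho$ and $\chi+\rho-\alpha_i$, with $Y'=0$ if $\chi(h_i)=0$. Let $\fu$ act on them by zero. The $\fb^+$-module $Y\otimes\C_{-\rho}$ has a filtration with submodule $\C_\chi$, middle term $Y'\otimes\C_{-\rho}$ and quotient $\C_{s_i\cdot\chi}$. Tensor with $V$, apply (1) to $V\otimes Y$ and $V\otimes Y'$, and use the two long exact sequences.
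\end{proof}

\begin{proposition}\label{prop:exchange}
Let $N$ be an integrable $\fg$-module and $\lambda$ a dominant weight. The least $q$ with $\Ext^q_-(V(\lambda),N)\neq0$ equals the least $q$ with $H^q(\fn^+,N)_\lambda\neq0$.
\end{proposition}

\begin{proof}
Consider the first quadrant double complex $\Hom_\fg(M_a\otimes M'_b,N)$. By Frobenius reciprocity and Lemma \ref{lem:sl2}(2), its cohomology in the direction of $b$ is
$$\bigoplus_{\ell(v)=a}\Ext^b_+(\C_{v\cdot\lambda},N)\cong\bigoplus_{\ell(v)=a}H^{b-a}(\fn^+,N)_\lambda.$$
Suppose that $H^q(\fn^+,N)_\lambda=0$ for $q<m$. Then the nonzero terms have total degree at least $m+2a$. So the total cohomology vanishes below degree $m$, and equals $H^m(\fn^+,N)_\lambda$ in degree $m$. In the direction of $a$ the cohomology is
$$\bigoplus_{\ell(v)=b}\Ext^a_-(V(\lambda)\otimes\C_{-v\cdot0},N)\cong\bigoplus_{\ell(v)=b}\Ext^{a-b}_-(V(\lambda),N),$$
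and the same reasoning applies. Both numbers are thus the least degree, possibly infinite, in which the total complex has cohomology.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $\lambda\le0$ be dominant. For all $w$ and $q$ there are isomorphisms
$$\Ext^{q-2}_-\big(V(\lambda),H^1(Z_w,\cT)\big)\cong\Ext^q_-\big(V(\lambda),H^0(Z_w,\cT)\big),$$
compatible with restriction to $Z_{w[1]}$.
\end{lemma}

\begin{proof}
The \v Cech complex of a cover by $H$-stable affine open sets represents $R\Gamma(Z_w,\cT)$ as a complex of $\fb^-$-modules. We claim that
$$\Ext^\bullet_-\big(V(\lambda),R\Gamma(Z_w,\cT)\big)=0.$$
For the empty word this holds because $\bigwedge^\bullet\fn^-\otimes V(\lambda)$ and $\fg/\fb^-$ have no common weight.

In general let $i=l_1$. The projection $Z_w\to P_i/B$ is $P_i$-equivariant, and its fiber over the base point is $D_1\cong Z_{(l_2,\dots,l_r)}$. The ideal of the base point is $B$-equivariantly isomorphic to $L_{-\rho}\otimes\C_\chi$, where $\chi=\rho-\alpha_i$. So each $H^q(Z_w,\cT(-D_1))$ is a $P_i$-module tensored with $\C_\chi$, and $\chi(h_i)=-1$. By Lemma \ref{lem:sl2}(1) it is killed by $\Ext^\bullet_-(V(\lambda),\,\cdot\,)$. The claim follows by restricting to $D_1$ and using induction.

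By Proposition \ref{prop:log}, the hypercohomology spectral sequence has only two rows. Since it converges to zero, its differential $d_2$ is the required isomorphism.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Step I: Vanishing of $H^1(Z_w,\Theta_w)$}

Let $w=w_0,w_1,w_2,\dots$ be obtained by appending one letter at a time, each letter being used infinitely often. Every Schubert variety lies in some $X_{w_m}$. By (\ref{eq:rational}), $H^q(X_{w_m},\cT)=H^q(Z_{w_m},\cT)$. By Proposition \ref{prop:log}, these groups have finite dimensional weight spaces. For $q=0,1$ put
$$N^q=\bigoplus_\nu\ \varprojlim_m\ H^q(X_{w_m},\cT)_\nu.$$
By the same proposition, the weights of $N^0$ lie in $\Delta\cup\{0\}$, those of $N^1$ lie in $\Delta^-\cup\{0\}$, and $N^1$ surjects onto $H^1(Z_w,\Theta_w)$. So it suffices to show that $N^1=0$.

We first check that the $N^q$ are integrable $\fg$-modules. For each $i$ the $P_i$-stable Schubert varieties are cofinal, so the action of $\fb^-$ extends to $\fp_i$. This gives operators satisfying all the defining relations of $\fg$, except perhaps the Serre relations among the $e_i$. Root strings are finite, so $e_i$ and $f_i$ act locally nilpotently. For the same reason, the linear maps from one $\alpha_i$-string of $N^q$ to another form an $\fl_i$-module with finitely many weights. For $k\neq i$, the operator $e_k$ is an element of such a module, killed by $f_i$ and of $h_i$-weight $a_{ik}$. Hence $(\operatorname{ad}e_i)^{1-a_{ik}}e_k=0$, as needed.

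Suppose that $N^1\neq0$, and let $\lambda\le0$ be a maximal weight of $N^1$. By integrability $\lambda$ is dominant, and there is a nonzero map $V(\lambda)\to N^1$.

By Fact \ref{fact:BGG}, $\Ext^\bullet_-(V(\lambda),N)$ is computed, functorially in $N$, by a complex with terms $\bigoplus_{\ell(v)=q}N_{v\cdot\lambda}$. Inverse limits of finite dimensional spaces are exact, so Lemma \ref{lem:shift} passes to the limit:
$$\Ext^q_-(V(\lambda),N^0)\cong\Ext^{q-2}_-(V(\lambda),N^1).$$
This group is zero for $q<2$ and nonzero for $q=2$. Proposition \ref{prop:exchange} then gives
$$H^2(\fn^+,N^0)_\lambda\neq0.$$

On the other hand, the vector fields of the action of $G$ give a morphism of $\fg$-modules $\fg\to N^0$. By Proposition \ref{prop:log} it is bijective in every weight outside $\Delta^-\cup\{0\}$. So Corollary \ref{cor:vanish}(1) applies to its kernel and cokernel, and $H^2(\fn^+,\fg)_\lambda$ surjects onto $H^2(\fn^+,N^0)_\lambda$. This contradicts Corollary \ref{cor:vanish}(2). With Proposition \ref{prop:log}(2), this proves Theorem \ref{thm:main}(a).

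\subsection{Step II: Uniqueness of the tower}

This step deduces (b), (c) and (d) from (a), and is also valid for $A$ of finite type in any characteristic.

Let $S=\zeta_w+H^1_{<0}$. The universal extension gives a family of towers $Z_\zeta$ over $S$, whose boundary has relative normal crossings. Let $J\to S$ be the scheme, locally of finite type, of isomorphisms $Z_w\to Z_\zeta$ matching the divisors $D_k$. Such an isomorphism lifts locally along a small extension of Artinian rings, and two local liftings differ by a section of $\Theta_w$. The obstruction to a global lifting thus lies in $H^1(Z_w,\Theta_w)=0$. So $J\to S$ is smooth at the identity of $Z_w$, and its image contains a neighborhood of $\zeta_w$.

The torus $H$ acts on the tower $Z_{w[1]}$, so the towers $Z_{t\zeta}$ and $Z_\zeta$ are isomorphic for $t\in H$. By Lemma \ref{lem:descent}(1), a suitable one parameter subgroup of $H$ contracts $S$ to $\zeta_w$. It moves every point of $S$ into the neighborhood above. Hence $Z_\zeta\cong Z_w$ as towers for all $\zeta\in S$. Isomorphisms of towers preserve nondegeneracy, so (b) follows from Corollary \ref{cor:affine}.

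Part (c) follows by induction on $r$. An isomorphism of towers $Y_{r-1}\cong Z_{w[1]}$ identifies the conormal bundle of $\sigma_r$ with $K_j$, since the two have the same degrees on the curves $C_k$. Then (b) applies.

For (d), the automorphism group of the tower $Z_{w[1]}$ acts trivially on the Picard group. So it is a linear algebraic group, and it acts on $E^+$. The action is transitive by (b). As $E^+$ is irreducible, the identity component is transitive as well. By (\ref{eq:rational}) and Blanchard's lemma, the action of this connected group descends to $X_{w[1]}$.

Together with Corollaries \ref{cor:finite} and \ref{cor:counter}, this also proves Theorem \ref{thm:charp}.

\subsection{Step III: Degenerate cocycles}

Suppose that $\zeta$ vanishes on a repeated curve $C_k$, so that $\zeta\in H^1_{<0}$. Suppose also that $Z_\zeta\cong Z_w$ as complex varieties. By (b), all the members of the family $Z_{\zeta+t\zeta_w}$, $t\in\C$, are then isomorphic. By the theorem of Fischer and Grauert \cite{FG}, the family is analytically locally trivial.

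Let $L$ be the combination of the divisors $D_m$ having degree one on each of $C_1,\dots,C_r$. For $t\neq0$, an isomorphism of towers identifies $L$ with $L_\rho$, which is nef. By local triviality $L$ is nef on $Z_\zeta$ too. But the inverse image of $C_k$ in $Z_\zeta$ is a surface $\mathbb F_2$, in which the section $C_k$ has self-intersection $2$. Its negative section has class $C_k-2C_r$, hence $L$-degree $-1$. This contradiction proves (e), and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
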